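\documentclass[twocolumn,prd,amsmath,amssymb]{revtex4}

\begin{document}
\title{How accurately can a length be measured without UV modification of gravity?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conflict between the cube-root limit on length measurement and stellar interferometry has been taken as a sign that gravity changes at short distances. We solve the underlying \emph{gedankenexperiment}, a clock inside a spherical mirror, in spherically symmetric general relativity with thin shells. Gravitational back-reaction, recoil and quantum spreads are all kept. For a device of mass $M$ and radius $l\gg l_p$ the least error is $2\sqrt2\,\pi l_p^2/\big(l\,|\ln(1-2GM/l)|\big)$. We prove this bound and construct states and a reading that attain it. It lies far below the cube-root limit and also below the Planck length, usually regarded as the ultimate one. The spreading of the clock and the vacuum gravitons drop out at first order, and any finite number of non-spherical modes leaves the order of the result unchanged. The phase incoherence predicted for the most distant source considered falls from about $10^{14}$ to below $10^{-23}$ with Einstein's theory intact. A modification of gravity confined to distances shorter than $l$ has no effect on the limit.
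\end{abstract}

\maketitle

\section{Introduction}

Quantum mechanics and general relativity constrain a measuring instrument from opposite sides. It should be heavy, so that its position does not spread, and it should be light, so that it neither distorts the geometry nor collapses. Salecker and Wigner studied the first requirement for a distance $l$ found by timing a light echo \cite{SW}. Their clock of mass $m$ spreads by about $\sqrt{l/m}$ during the flight. (We use units $\hbar=c=1$, so that $G=l_p^2$.) Adding the second requirement, K\'arolyh\'azy, and later Ng and van Dam, arrived at \cite{KND}
\begin{equation}\label{cube}
\delta l\gtrsim (l_p^2\,l)^{1/3}~.
\end{equation}
The same law has been derived from the time dilation caused by the uncertain energy of the clock \cite{GP}. A recent study of quantized concentric shells finds that the Salecker--Wigner limit survives for a compact cavity \cite{shells}. The law has also been criticized \cite{crit}, and Baez and Olson lowered the error to about $l_p$ by attaching the device to a massive rod \cite{BO}.

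There the improvement is generally believed to stop. Arguments going back to Bronstein and Mead give $\delta l\gtrsim l_p$ because a sharp probe has an uncertain gravitational field \cite{BM}, and a device-independent argument for the same floor was given in \cite{CGH}. The energy that fits into a region of size $l$ by itself imposes only the much weaker condition $\delta l\gtrsim l_p^2/l$. This can be read off from the space-time uncertainty relations of \cite{DFR} and from the quantum geometric limit \cite{GLM}. An earlier claim that the Planck floor can be passed was examined and rejected in \cite{Hos}. We know of no procedure that has been shown to pass it with the gravity of the probe taken into account.

The question became an observational one when it was argued that Eq.~(\ref{cube}) would destroy the interference patterns of distant sources \cite{LH}. Maziashvili \cite{M} analyzed a clock inside a spherical mirror, chosen as presumably the most accurate device \cite{M0}, and found a discrepancy of about $14$ orders of magnitude. He concluded that gravity should be weakened at short distances, so much that a mass of $10^{26}$\,kg has a gravitational radius below $10^{-36}$\,cm. Later work has dealt mostly with the propagation of light. The rule for accumulating the phase used in \cite{LH,M} was found to overestimate the effect \cite{prop}. With a milder rule, gamma-ray images were reported to require $\alpha\gtrsim0.72$ in $\delta l\sim l_p^\alpha l^{1-\alpha}$ \cite{Perl}, and the status of $\alpha=2/3$ is still debated \cite{recent}.

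Here we return to the measurement itself and find the true limit of the spherical device. It is of order $l_p^2/l$, which corresponds to $\alpha=2$. A term of this order appears in \cite{M} as a negligible correction to Eq.~(\ref{cube}), and it turns out to be the whole answer. Our tools are known: the canonical theory of spherical gravity and thin shells \cite{Ku,shell}, the conjugacy of area and boost angle \cite{CT}, the evasion of back-action by a suitable choice of state and readout \cite{BAE}, and the Heisenberg limit with its factor $\pi$ \cite{pi}. What is new is the solution of the gravitating echo experiment and the sharp limit, Eq.~(\ref{main}), that follows from it.

\section{Space-time measurement}

\subsection{The device}

A spherical clock of radius $a$ sends a spherical light pulse to a concentric mirror and receives the echo. All radii are areal radii, and $l$ denotes the radius of the mirror (in \cite{M} it denotes the round trip). We treat the pulse as a thin null shell and the mirror as a thin shell of rest mass $\mu$. Let $i=0,1,2$ label the regions between clock and pulse, between pulse and mirror, and outside the mirror. In each of them
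\[
ds^2=-f_i\,dt_i^2+{dr^2\over f_i}+r^2d\Omega^2~,\qquad f_i=1-{2Gm_i\over r}~.
\]
Here $m_0\equiv m$ is the mass of the clock during the flight and $m_2\equiv M$ is the fixed total mass. We take $2GM<a<l$. Since $m<m_1<M$, no sphere outside the clock is trapped.

As in \cite{SW}, the clock is a system whose hand is conjugate to its energy. We count the time $t_0$ from the instant at which the hand shows zero. Nothing else about its construction will be used.

Let the pulse meet the mirror at radius $X$ and time $t_0=t$. It leaves the clock at the time $u$ and returns at the time $v$, where
\begin{equation}\label{uv}
u=t-T~,\quad v=t+T~,\quad T(X,m)=\int_a^X{dr\over f_0}~.
\end{equation}

To quantize the device we need its canonical variables. Consider a slice with metric $\Lambda^2dx^2+R^2d\Omega^2$ whose normal has rapidity $\vartheta$ relative to the static observers. In a vacuum region the constraints are solved by
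\begin{align*}
\partial_xR&=\Lambda\sqrt{f_i}\cosh\vartheta~,& \partial_xt_i&=\Lambda\sinh\vartheta/\sqrt{f_i}~,\\
GP_\Lambda&=-R\sqrt{f_i}\sinh\vartheta~,& P_R&=\Lambda\,\partial_xP_\Lambda/\partial_xR~.
\end{align*}
Varying these expressions gives Kucha\v r's identity \cite{Ku}, in which $d$ is the differential on phase space,
\begin{align*}
P_\Lambda d\Lambda+P_R\,dR={}&d\left(\Lambda P_\Lambda+\vartheta R\,\partial_xR/G\right)\\
&-\partial_x(\vartheta R\,dR)/G-\partial_xt_i\,dm_i~.
\end{align*}
We integrate it over the slice, keeping the shells at fixed $x$, and drop exact differentials. Each shell contributes $R\,dR/G$ times the jump of $\vartheta$ across it. Each region contributes $-dm_i$ times the change of $t_i$ across it. The outer region gives nothing because $M$ is fixed. The conjugacy of the hand and the mass means that the clock and region $0$ together give $-t_0\,dm$, with $t_0$ taken at the pulse.

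The symplectic form does not depend on the slice, so we choose the slice through the reflection, where region $1$ has zero width. The Liouville form is then
\begin{equation}\label{liou}
\Theta=P\,dX-t\,dm~,\qquad P={X\over G}\,(\eta_2-\eta_0)~,
\end{equation}
where $\eta_i$ is the rapidity of the mirror relative to the static observers of region $i$. The difference $\eta_2-\eta_0$ is the relative rapidity of two static frames at the sphere of reflection. It is the same just before and just after the reflection, as there is no conical singularity on that sphere \cite{junc}.

Put $V_i=\sqrt{f_i}\,e^{\eta_i}$ and $U_i=\sqrt{f_i}\,e^{-\eta_i}$, and mark the values after the reflection by a prime. The junction conditions for the mirror \cite{junc}, both before and after, are
\begin{equation}\label{israel}
V_1-V_2=U_1-U_2=G\mu/X~.
\end{equation}
The quantity $V_i$ is the derivative of $r$ along an outgoing light ray, so $V_0=V_1$ across the outgoing pulse. Likewise $U_0'=U_1'$ across the returning one. Hence
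\begin{equation}\label{P}
P={\kappa\over2}-p=p'-{\kappa\over2}~,
\end{equation}
where
\[
p={X\over G}\ln{V_1\over V_2}~,\quad p'={X\over G}\ln{U_1'\over U_2'}~,\quad \kappa={X\over G}\ln{f_0\over f_2}~.
\]
In a weak field $p=\mu e^{-\eta}$ is the light-front momentum of the mirror and $\kappa=2(M-m)$.

From Eq.~(\ref{israel}) and $U_iV_i=f_i$ one gets
\begin{equation}\label{f1}
f_1=f_2\,e^{Gp/X}+{(G\mu/X)^2\over1-e^{-Gp/X}}~,
\end{equation}
and the same formula with primes. The pulse has positive energy when $f_1<f_0$. Since $f_0=f_2e^{G(p+p')/X}$, the allowed region of phase space is
\begin{equation}\label{allowed}
\begin{gathered}
p>0~,\qquad p'=\kappa-p>0~,\\
f_2\big(e^{Gp/X}-1\big)\big(e^{Gp'/X}-1\big)>(G\mu/X)^2~.
\end{gathered}
\end{equation}
Conversely, each point of this region gives a solution through the formulas above. Because $m>0$, at $X=l$ we have $\kappa<K$, where
\begin{equation}\label{K}
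K={l\over G}\,\left|\ln\left(1-{2GM\over l}\right)\right|~.
\end{equation}

\subsection{The quantum echo}

Define
\[
S(X,m)=2\int_m^MT(X,\tilde m)\,d\tilde m~,
\]
so that $dS=\kappa\,dX-2T\,dm$. Equations (\ref{uv}), (\ref{liou}) and (\ref{P}) give
\begin{align*}
\Theta-\tfrac12\,dS&=-p\,dX-u\,dm~,\\
\Theta+\tfrac12\,dS&=p'\,dX-v\,dm~.
\end{align*}
We therefore use wave functions of $X$ and $m$. Before the reflection $p=i\partial_X$ and $u=i\partial_m$. After it $p'=-i\partial_X$ and $v=i\partial_m$. The two descriptions are related by
\begin{equation}\label{smat}
\Psi_{\rm out}(X,m)=e^{iS(X,m)}\,\Psi_{\rm in}(X,m)~,
\end{equation}
which turns $v=u+2T$ and $p'=\kappa-p$ into operator identities. This is the quantum theory that we study. No weak-field or test-particle approximation has been made in it.

The usual Planck floor is visible at once. We have $[u,v]=2i\,\partial_mT$, and so
\begin{equation}\label{floor}
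\Delta u\,\Delta v\ge\langle\partial_mT\rangle\ge2l_p^2\,\langle\ln(X/a)\rangle~.
\end{equation}
A sharp departure time makes the mass of the clock uncertain, and the resulting Shapiro delay blurs the arrival time. However, this disturbance is a known function of an observable of the same clock. Instead of $v$ one can read
\begin{equation}\label{Y}
Y=F(v,m)~,\qquad\hbox{where}\quad 2\,T\big(F(v,m),m\big)=v~.
\end{equation}
Although $v$ and $m$ do not commute, $Y$ is a single observable. It commutes with $X$ and $p'$. By the primed Eq.~(\ref{f1}) it then commutes with $m_1'$, the mass of the clock after it has absorbed the echo. Thus $Y$ is a conserved quantity of an isolated body and can be read afterwards as slowly as one likes. As is customary, we regard the preparation and the final reading as ideal.

Let the clock and the mirror be prepared independently, $\Psi_{\rm in}=\varphi(m)\chi(X)$, with $m$ and $p$ distributed inside the region (\ref{allowed}) taken at $X=l$. The small parameter of the problem is
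\[
h={1\over Kl}~,
\]
which is of order $l_p^2/l^2$ when $GM/l$ is fixed. There are two errors. The first is the spread of the mirror, $\delta_{\rm mir}^2=\langle(X-l)^2\rangle$. The second is the resolution $\delta_{\rm cl}$ of the clock. We define it as the largest root mean square of $Y-X$ in the states $e^{iS(X,m)}\varphi(m)$ with $|X-l|\le w$. The window $w=lh^{3/4}$ is much wider than the errors we shall find. We put $\delta l^2=\delta_{\rm cl}^2+\delta_{\rm mir}^2$.

Suppose that $h\to0$ with $2GM/l$ bounded away from $1$. We shall prove that the infimum of $\delta l$ over $\varphi$, $\chi$, $\mu$ and all readings built from $v$ and $m$ is $(2\sqrt2\,\pi+o(1))/K$, that is,
\begin{equation}\label{main}
\delta l_{min}={2\sqrt2\,\pi\,l_p^2\over l\,|\ln(1-2GM/l)|}\,\big(1+o(1)\big)~.
\end{equation}

\subsection{Minimum length uncertainty}

We first show that this value is attained. If lengths are measured in units of $l$ and masses in units of $K$, all commutators are proportional to $h$ and the phase $S$ is of order $1/h$. Let $\varphi$ be smooth, of compact support and independent of $h$ in these units. Let $Y$ be the Weyl-ordered operator (\ref{Y}), with $F$ cut off smoothly away from the range of interest.

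A Weyl operator acts on a state $e^{iS}\varphi$ by the substitution $v\to u-\partial_mS$ in its symbol. The Taylor expansion in $u$ up to the symmetrized linear term leaves a remainder of norm $O(h^2)$ \cite{Zw}. In our case $-\partial_mS=2T$, the term of order zero is $F(2T,m)=X$ for every $m$, and $\partial_vF=f_0/2$. Therefore, uniformly in $X$,
\begin{equation}\label{wkb}
(Y-X)\,e^{iS}\varphi=e^{iS}\,{f_0u+uf_0\over4}\,\varphi+O(lh^2)~.
\end{equation}
The uncertain Shapiro delay has disappeared. Now use $\kappa$ as the variable in place of $m$. Since $|d\kappa|=2\,dm/f_0$, the normalized wave function is $\psi(\kappa)=\sqrt{f_0/2}\,\varphi(m)$, and the operator $(f_0u+uf_0)/4$ becomes $-i\partial_\kappa$. Writing $\chi(X)=(2\pi)^{-1/2}\int\tilde\chi(p)\,e^{-ip(X-l)}dp$, we find
\begin{equation}\label{sum}
\delta l^2=\big(1+o(1)\big)\int|\partial_\kappa\psi|^2d\kappa+\int|\partial_p\tilde\chi|^2dp~.
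\end{equation}
For a normalized function supported in an interval of length $\Delta$, such an integral is at least $\pi^2/\Delta^2$ (Wirtinger's inequality). Smooth approximations to the half sine wave come arbitrarily close to this value.

Choose $\tilde\chi$ supported inside $(0,K/2)$ and $\psi$ supported inside $(K/2,K)$. Then $p$ and $p'$ exceed fixed fractions of $K$, and Eq.~(\ref{allowed}) holds as soon as $\mu^2<f_2\,pp'$. The probability of finding $X$ outside the window is smaller than any power of $h$. Equation (\ref{sum}) comes arbitrarily close to $8\pi^2/K^2$, as required. For small $\mu$, Eqs.~(\ref{israel}) and (\ref{f1}) show that the mirror leaves outwards with energy $M-m_1'>\mu$. It escapes, so no black hole forms later either.

This choice makes the mirror relativistic, but that matters only for the constant. Every solution, including one with a slow mirror, lies in some rectangle $\Delta\kappa\times\Delta p$ contained in the region (\ref{allowed}). The same construction then gives $\delta l\simeq\pi(\Delta\kappa^{-2}+\Delta p^{-2})^{1/2}$. This is of order $1/K$ whenever the sides are fixed fractions of $K$.

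Next we show that nothing better is possible. Let $p_1$ be the upper end of the support of $\tilde\chi$. Wirtinger's inequality gives $\delta_{\rm mir}\ge\pi/p_1$. The condition $p<\kappa$ confines $\kappa=\kappa(l,m)$ to the interval $[p_1,K]$. For the clock we adapt the argument of \cite{pi}. Put $x=X-l$ and
\[
\varphi_x=e^{ix\kappa}\,e^{iS(l,m)}\varphi~.
\]
Let $g(x)$ be real and normalized, with Fourier transform $\tilde g$ supported in an interval of length $\epsilon$. The Fourier transform of $g(x)\varphi_x$ with respect to $x$ is $\Phi(s)=\tilde g(s-\kappa)\varphi_0$. It is normalized, and it vanishes outside an interval of length $K-p_1+\epsilon$. For any bounded observable $Z$, Parseval's identity and Wirtinger's inequality give
\begin{align}
\int g^2\,\|(Z-x)\varphi_x\|^2dx&=\int\big\|\partial_s\big(e^{iZs}\Phi\big)\big\|^2ds\nonumber\\
&\ge\int\big(\partial_s\|\Phi\|\big)^2ds\nonumber\\
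&\ge{\pi^2\over(K-p_1+\epsilon)^2}~.\label{lower}
\end{align}

Given any reading $Y$, let $Z$ be $Y-l$ with its values truncated to $[-w,w]$. For $|x|\le w$ the truncation does not increase the error. Since $\partial_X^2S=\partial_X\kappa=O(K/l)$, the state $\varphi_x$ differs in norm from the true state $e^{iS(X,m)}\varphi$ by $O(Kw^2/l)$. Hence, inside the window,
\[
\|(Z-x)\varphi_x\|\le\delta_{\rm cl}+O(Kw^3/l)=\delta_{\rm cl}+O(h^{1/4}/K)~.
\]
Take $g(x)=\sqrt\epsilon\,g_1(\epsilon x)$ with a fixed rapidly decreasing $g_1$ and $\epsilon=Kh^{1/8}$. Then $\epsilon w=h^{-1/8}$, so the region $|x|>w$ contributes to Eq.~(\ref{lower}) less than $K^{-2}$ times any power of $h$. Consequently, up to a factor $1-o(1)$,
\[
\delta l^2\ge{\pi^2\over p_1^2}+{\pi^2\over(K-p_1+\epsilon)^2}\ge{8\pi^2\over(K+\epsilon)^2}~.
\]
This completes the proof of Eq.~(\ref{main}). Mixed states and generalized measurements are covered by enlarging the Hilbert space.

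One could also entangle the clock with the mirror and read an arbitrary observable of the whole device. The same argument, applied to the translations in $X$ generated by $p\in(0,K)$, shows that the worst-case error in $l$ is still at least $(\pi-o(1))/K$. At most a factor $2\sqrt2$ can be gained.

In a weak field Eq.~(\ref{main}) becomes $\delta l_{min}=\sqrt2\,\pi/M$, essentially the Compton wavelength of the device. In terms of the area $A=4\pi l^2$ and the redshift $1+z=(1-2GM/l)^{-1/2}$ at the mirror, it reads
\[
\delta A_{min}={8\sqrt2\,\pi^2\,l_p^2\over\ln(1+z)}~.
\]
At a given redshift, the area of a sphere can be measured to a fixed number of Planck areas, however large the sphere is.

\subsection{Deviations from spherical symmetry}

The law (\ref{cube}) comes from the motion of the centre of the clock, which spherical symmetry leaves out. We must therefore check that this motion does not bring the law back. When the symmetry is broken, we let the clock record the return time averaged over all directions with equal weights.

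Consider a small clock in flat space with trajectory ${\bf x}+\boldsymbol\beta t$, inside a mirror at rest. Light emitted at $t=-l$ and returned by the element of the mirror in the direction ${\bf n}$ arrives at $t=l+\tau$, where
\[
2l+\tau=|l{\bf n}-{\bf x}+\boldsymbol\beta l|+|l{\bf n}-{\bf x}-\boldsymbol\beta(l+\tau)|~.
\]
To first order $\tau=-2\,{\bf n}\cdot{\bf x}$, which averages to zero. To second order the average of $\tau$ is $\frac23({\bf x}^2/l+{\bf x}\cdot\boldsymbol\beta+\boldsymbol\beta^2l)$. Including time dilation, half of the mean elapsed proper time is
\[
l+{{\bf x}^2\over3l}+{{\bf x}\cdot\boldsymbol\beta\over3}-{\boldsymbol\beta^2l\over6}~.
\]
Take a minimal Gaussian packet with position variance $l/(2\sqrt2\,m)$ per component. In terms of the annihilation operator $b$ of this packet, each Cartesian component contributes
\[
{1\over m}\left({1\over3\sqrt2}+{i\over6}\right)b^{\dagger2}+{\rm h.c.}
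\]
The three components give a mean square error $1/(2m^2)$. The packet has the Salecker--Wigner width $\sim\sqrt{l/m}$, yet the error is only $1/(\sqrt2\,m)$. For $m$ comparable to $M$ this is of the order of Eq.~(\ref{main}).

Vacuum gravitons perturb the length of a single ray by about $l_p$. They also cancel in the average. In the transverse traceless gauge the mean delay is an integral along the light cone of $\oint\gamma_{ij}n^in^jd\Omega$, where $\gamma_{ij}$ is the metric perturbation. At every time and radius
\[
r^3\oint\gamma_{ij}n^in^j\,d\Omega=\int_{|{\bf x}|<r}\partial_j\big(\gamma_{ij}x^i\big)\,d^3x=0~,
\]
whatever the wavelength. Deformations of the mirror likewise enter at first order only through their monopole part. This insensitivity is familiar from spherical resonators in metrology \cite{MM}.

These cancellations have a common origin, which does not require a weak field. Fix $GM/l$ and add to the spherical variables $\sigma$ a finite number of non-spherical canonical variables $\zeta$, in the scaled units used above. Assume that the reading is a smooth and rotation-invariant function $y(\sigma,\zeta)$ of the initial data. The derivative $\partial_\zeta y(\sigma,0)$ equals its own average over rotations. This average is zero, because the $\zeta$ contain no monopole. Thus
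\[
y(\sigma,\zeta)=y(\sigma,0)+\sum_{j,k}c_{jk}(\sigma,\zeta)\,\zeta_j\zeta_k
\]
with smooth $c_{jk}$, which we cut off at large $\zeta$. Put the new modes in a Gaussian state $\Omega$ with variances of order $h$, such as their vacuum. Then $\|\zeta_j\zeta_k\Omega\|=O(h)$. The operators $c_{jk}$ are bounded uniformly in $h$, and reordering changes a product by $O(h)$ in norm \cite{Zw}. The additional error is therefore $O(lh)=O(l_p^2/l)$. The same holds for finitely many modes of matter fields in their vacuum state, since the stress tensor has no term linear in them. Such modes, or a different operator ordering, can change the constant in Eq.~(\ref{main}) but not its order.

\section{Astronomical observations}

In \cite{M} the least error $\delta\lambda$ in measuring a wavelength $\lambda$ is converted into the phase incoherence of light that has travelled a distance $L$ by
\begin{equation}\label{phase}
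\delta\phi={2\pi L\over\lambda}\left({2\,\delta\lambda\over\lambda}+\left|{2\,\delta\lambda\over\lambda}-{d\,\delta\lambda\over d\lambda}\right|\right)~.
\end{equation}
Fringes require $\delta\phi<2\pi$. We keep this rule for the comparison, although it overestimates the effect \cite{prop}. The length $\lambda$ is there the round trip, so $\delta\lambda$ is twice the error (\ref{main}) at $l=\lambda/2$. For a device with $2GM/l=1/2$ we get
\[
\delta\lambda\approx51\,{l_p^2\over\lambda}~,\qquad\delta\phi\approx1.6\times10^3\,{l_p^2L\over\lambda^3}~.
\]

The star S Ser, at $L=1.012$\,kpc, shows fringes at $\lambda=2.2\,\mu$m \cite{obs}. For it $\delta\phi\approx1\times10^{-30}$, against $3\times10^7$ in \cite{M}. The active galaxy PKS1413+135, at $L=1.216$\,Gpc, shows Airy rings at $\lambda=1.6\,\mu$m \cite{obs}. For it $\delta\phi\approx4\times10^{-24}$, against $6\times10^{13}$. In both cases the discrepancy is gone.

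The criterion of \cite{M} amounts to $\delta\lambda<3.4\times10^{-36}$\,cm at $\lambda=1.6\,\mu$m, about $1/500$ of the Planck length. Lowering the error to $l_p$, as in \cite{BO}, would not have been enough. The weak-field form of our result, $\delta\lambda=2\sqrt2\,\pi/M$, meets the criterion with
\[
M\approx0.1\,{\rm g}
\]
in ordinary general relativity, in place of $10^{26}$\,kg and a new law of gravity.

Taken literally, the linear accumulation (\ref{phase}) would still give a large phase for $\lambda\lesssim10^{-14}$\,m. The bounds from gamma rays are instead based on $\delta\phi=2\pi\,\delta l(L)/\lambda$ \cite{Perl}. Under that rule our exponent $\alpha=2$ is far above the required $0.72$.

\section{Discussion}

The derivation of the cube-root law fails for the spherical device even though the uncertainty relation and the Schwarzschild radius are both kept. That derivation identifies the size of the clock with its resolution, whereas the resolution is set by the spread of its energy. It also counts the displacement of the clock at first order, where the spherical mirror cancels it. The Planck floor is avoided for a different reason. Equation (\ref{floor}) restricts the two times $u$ and $v$, but not the combination (\ref{Y}). The inequality of \cite{CGH} concerns the positions of one body at two different times, while the echo involves the mirror at a single event.

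Let us now ask what a modification of gravity could do. Suppose, as in \cite{M}, that outside the clock $g_{00}=g_{rr}^{-1}=f(r,m)$ up to sign, where $m$ is the energy of the clock. Suppose also that $f$ is positive along the path and varies smoothly on the scale $l$. The relation $v=u+2T$ and the phase $S$ keep their form, with $f$ in place of $f_0$, and now $\kappa=2\int_m^Md\tilde m/f(X,\tilde m)$. The parts of the proof that concern the clock, Eqs.~(\ref{wkb}) and (\ref{lower}), use nothing else. For a clock with mass in $(0,M)$ the best resolution is therefore
\begin{equation}\label{mod}
\delta_{\rm cl}={\pi+o(1)\over K_f}~,\qquad K_f=2\int_0^M{dm\over f(l,m)}~.
\end{equation}
It depends on the law of gravity only through the metric at the radius being measured. For a running Newton constant, $f=1-2mG(r)/r$, one finds $K_f=l\,|\ln f(l,M)|/G(l)$. The values of $G(r)$ at $r<l$ do not appear. If the modification is confined to radii smaller than some $r_0<l$, one can take $a>r_0$, and Eq.~(\ref{main}) holds unchanged.

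Nor does the Yukawa law $G(r)=l_p^2(1-\alpha_Ye^{-r/r_0})$, with $\alpha_Y\approx1$ and $r_0<0.02$\,cm, satisfy the criterion for which it was proposed in \cite{M}. For $m=1.2\times10^{26}$\,kg the tiny gravitational radius found there is an inner zero of $f$. There is also an outer zero at $r\approx2l_p^2m\approx18$\,cm, where the exponential is negligible, so the whole device would lie inside a black hole. The same is true of any mass-independent $G(r)$ that has returned to its Newtonian value by that distance. Short-distance modification is thus neither needed nor able to play the proposed role.

The scope of the result should be kept in mind. Equation (\ref{main}) is proved for the spherically symmetric thin-shell model with ideal preparation and readout. We have not treated shells of finite thickness. For the other degrees of freedom we have shown that the first-order errors vanish at all wavelengths, but our second-order estimate covers only finitely many modes, with a constant that depends on their number. Large non-perturbative fluctuations, such as those conjectured in \cite{VZ}, are outside the model. Finally, $X$ is a collective coordinate of a large body. Measuring it accurately does not resolve a region of Planckian size, and it does not prove that space-time is free of fluctuations along a single line of sight. It does show that the clock-and-mirror experiment gives no ground for postulating fluctuations as large as (\ref{cube}), and hence no ground for reading a change of gravity into the sharp images of distant sources.

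\begin{thebibliography}{99}

\bibitem{SW}
H.~Salecker and E.~Wigner, Phys. Rev. 109 (1958) 571.

\bibitem{KND}
F.~K\'arolyh\'azy, Nuovo Cim. A42 (1966) 390; Y.~J.~Ng and H.~van Dam, Mod. Phys. Lett. A9 (1994) 335.

\bibitem{GP}
R.~Gambini and J.~Pullin, arXiv:2006.08730.

\bibitem{shells}
\emph{Fundamental Limits and Calibration-Free Spacetime Geometry of Gravitating Quantum Clocks}, arXiv:2612.16548.

\bibitem{crit}
L.~Di\'osi and B.~Luk\'acs, quant-ph/9501001; R.~Adler, I.~Nemenman, J.~Overduin and D.~Santiago, gr-qc/9909017; M.~Requardt, gr-qc/0505019.

\bibitem{BO}
J.~Baez and S.~J.~Olson, gr-qc/0201030; see also the reply by Y.~J.~Ng and H.~van Dam, gr-qc/0209021.

\bibitem{BM}
M.~Bronstein, Phys. Z. Sowjetunion 9 (1936) 140; C.~A.~Mead, Phys. Rev. 135 (1964) B849; L.~Garay, Int. J. Mod. Phys. A10 (1995) 145.

\bibitem{CGH}
X.~Calmet, M.~Graesser and S.~Hsu, Phys. Rev. Lett. 93 (2004) 211101, hep-th/0405033.

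\bibitem{DFR}
S.~Doplicher, K.~Fredenhagen and J.~Roberts, Commun. Math. Phys. 172 (1995) 187.

\bibitem{GLM}
V.~Giovannetti, S.~Lloyd and L.~Maccone, Science 306 (2004) 1330; S.~Lloyd, arXiv:1206.6559.

\bibitem{Hos}
S.~Hossenfelder, arXiv:1205.3636.

\bibitem{LH}
R.~Lieu and L.~Hillman, Astrophys. J. 585 (2003) L77; R.~Ragazzoni, M.~Turatto and W.~Gaessler, Astrophys. J. 587 (2003) L1.

\bibitem{M}
M.~Maziashvili, \emph{Do stellar interferometry observations indicate UV modification of gravity?}, hep-ph/0609063.

\bibitem{M0}
M.~Maziashvili, hep-ph/0605146.

\bibitem{prop}
Y.~J.~Ng, W.~Christiansen and H.~van Dam, Astrophys. J. 591 (2003) L87; D.~Coule, astro-ph/0302333; M.~Maziashvili, arXiv:0901.2405 and arXiv:1612.03259.

\bibitem{Perl}
E.~Perlman et al., Astrophys. J. 805 (2015) 10, arXiv:1411.7262; Y.~J.~Ng and E.~Perlman, arXiv:2205.12852.

\bibitem{recent}
V.~Lee, K.~Zurek and Y.~Chen, arXiv:2312.06757; E.~Steinbring and Y.~J.~Ng, arXiv:2603.18277; A.~Kim, P.~Nugent and L.~Wang, arXiv:2610.26766.

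\bibitem{Ku}
K.~Kucha\v r, Phys. Rev. D50 (1994) 3961.

\bibitem{shell}
W.~Fischler, D.~Morgan and J.~Polchinski, Phys. Rev. D42 (1990) 4042; P.~Kraus and F.~Wilczek, Nucl. Phys. B433 (1995) 403; J.~Louko, B.~Whiting and J.~Friedman, Phys. Rev. D57 (1998) 2279.

\bibitem{CT}
S.~Carlip and C.~Teitelboim, Class. Quant. Grav. 12 (1995) 1699.

\bibitem{BAE}
H.~Yuen, Phys. Rev. Lett. 51 (1983) 719; S.~Vyatchanin and E.~Zubova, Phys. Lett. A201 (1995) 269.

\bibitem{pi}
W.~G\'orecki, R.~Demkowicz-Dobrza\'nski, H.~Wiseman and D.~Berry, Phys. Rev. Lett. 124 (2020) 030501.

\bibitem{junc}
W.~Israel, Nuovo Cim. B44 (1966) 1; T.~Dray and G.~'t~Hooft, Commun. Math. Phys. 99 (1985) 613; D.~Langlois, K.~Maeda and D.~Wands, Phys. Rev. Lett. 88 (2002) 181301.

\bibitem{Zw}
M.~Zworski, \emph{Semiclassical Analysis} (American Mathematical Society, Providence, 2012).

\bibitem{MM}
J.~Mehl and M.~Moldover, Phys. Rev. A34 (1986) 3341.

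\bibitem{obs}
G.~van Belle, R.~Thompson and M.~Creech-Eakman, Astron. J. 124 (2002) 1706; E.~Perlman et al., Astron. J. 124 (2002) 2401.

\bibitem{VZ}
E.~Verlinde and K.~Zurek, Phys. Lett. B822 (2021) 136663.

\end{thebibliography}
\end{document}
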